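\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Geometrically distinct geodesic loops]{Infinitely many geometrically distinct geodesic loops at every point of a pinched sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre's theorem gives infinitely many geodesic loops at each point of a closed Riemannian manifold, but they could all be iterates of finitely many periodic geodesics. This paper rules that out at every point of every closed $n$-manifold with sectional curvature in $[\delta,1]$, where $\delta>(n/(n+1))^2$. It also does so on Riemannian spheres under a curvature-free hypothesis on sweep-outs. No nondegeneracy is assumed.
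\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.-P.~Serre \cite{Serre}, infinitely many geodesics join any two points of a closed Riemannian manifold. The theorem has since been made quantitative. A.~Schwarz showed that the length of the $k^{\text{th}}$ geodesic grows at most linearly in $k$, with a constant depending on the metric \cite{Schwarz}. A.~Nabutovsky and R.~Rotman bounded it by $4nk^2d$, where $n$ is the dimension and $d$ is the diameter \cite{NR}. On 2-spheres they obtained bounds linear in $kd$, which H.\,Y.~Cheng improved to $8kd$, and to $6kd$ for loops \cite{Cheng}.

These results count parametrized geodesics. As Cheng points out, the loops that they produce at a point $p$ could just be the iterates of one periodic geodesic through $p$. Call a non-constant geodesic loop at $p$ \emph{primitive} if it meets $p$ only at its endpoints. Two primitive loops have the same image only if they agree up to reversal, and a periodic geodesic contains only finitely many of them. The geometric form of Serre's theorem is therefore the following question.

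\begin{quote}
\emph{Is every point of a closed Riemannian manifold of dimension $n\ge2$ the base point of infinitely many primitive geodesic loops?}
\end{quote}

If $p$ lies on no periodic geodesic, then Serre's theorem gives a positive answer. Two examples show that the remaining points present a real difficulty. First, the analogous statement for two distinct points is false: on the round sphere, the geodesics between two distinct non-antipodal points all lie on one great circle. Second, the statement for loops is false for Katok's irreversible Finsler metrics on $S^2$ \cite{Katok}, which can be arbitrarily close to the round metric. At a point of the equator, the only primitive loops are the equator in its two directions. So the Morse inequalities and the Pontryagin product cannot suffice, even near the round metric.

For surfaces, a positive answer is contained in the work of V.~Colin, U.~Hryniewicz and A.~Rechtman on Reeb chords in dimension three \cite{CHR}. For non-conjugate points on manifolds whose loop spaces have unbounded Betti numbers, distinct geodesics can be obtained by counting \cite{CJ}. Neither method applies to spheres of dimension $n\geq3$. Infinitely many \emph{periodic} geodesics are now known to exist on all spheres \cite{OpenAI,CDZ}, but they need not pass through $p$. Those proofs also rely on rotating free loops, a symmetry that based loops do not have.

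This paper answers the question for an explicit open set of metrics in every dimension. A \emph{sweep-out from $p$} is a continuous map $S^n\to M$ of odd degree that sends a pole to $p$. Its \emph{meridians} are the images of the meridians of $S^n$.

\begin{theorem}[Main Result]\label{thm:main}
Let $M$ be a closed smooth Riemannian manifold of dimension $n\geq2$ and let $p\in M$. There are infinitely many primitive geodesic loops at $p$ in each of the following cases.
\begin{enumerate}
\item[(a)] The sectional curvature satisfies $\delta\le K\le1$ for some $\delta>\bigl(\frac n{n+1}\bigr)^2$.
\item[(b)] $M$ is homeomorphic to $S^n$ and has a sweep-out from $p$ whose meridians have length at most $L$, where $2L<\frac{n+1}{n}\ell$. Here $\ell$ is the length of the shortest non-constant geodesic loop at $p$.
\end{enumerate}
\end{theorem}

This falls short of a full answer. The question remains open for arbitrary metrics on $S^n$ with $n\geq 3$, the pinching constant tends to $1$ as $n$ grows, and we obtain no bound on the lengths of the primitive loops.

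\subsection{Notation}

Until Section~\ref{sec:final}, $M$ is a Riemannian manifold homeomorphic to $S^n$, with a fixed point $p$ and with $\ell$ as above. Put $N=n-1$. All homology and cohomology has coefficients in $\kk=\Z/2$. We write $\alpha*\beta$ for concatenation and $\overline\alpha$ for reversal.

Let $\Omega$ be the space of continuous loops $[0,1]\to M$ at $p$, and let $\Omega^t\subset\Omega$ be the compact subspace of $t$-Lipschitz loops. Reversal is an involution $\tau$ of these spaces. The Pontryagin ring is $H_*(\Omega)=\kk[u]$, where $u$ has degree $N$ \cite{BS}. The \emph{critical levels} and their \emph{gaps} are
\[
\lambda_k=\inf\{t : u^k\text{ lies in the image of }H_*(\Omega^t)\},\qquad \gamma_k=\lambda_k-\lambda_{k-1}.
\]
Thus $\lambda_0=0$. We call $t>0$ \emph{regular} if it is not the length of a geodesic loop at $p$.

The $t$-Lipschitz paths from $p$ form a space homotopy equivalent to the finite-dimensional space of broken geodesics of energy at most $t^2$ \cite[\S16]{Milnor}. One map samples a path at equally spaced times, and the other reparametrizes at constant speed. These maps and the homotopies preserve endpoints and, on loops, commute with reversal. Hence the following standard facts apply.
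\begin{itemize}
\item The regular values form an open set of full measure. For regular $t$, the space $\Omega^t$ has the homotopy type of a finite complex, and $H_*(\Omega)=\varinjlim H_*(\Omega^t)$.
\item If all of $[s,t]$ is regular, then $\Omega^s\to\Omega^t$ is a homotopy equivalence. For $t<\ell$, the space $\Omega^t$ is contractible.
\item For $k\geq1$, $\lambda_k$ is the length of a non-constant geodesic loop at $p$. In particular $\lambda_1\geq\ell$. Moreover $\lambda_k\to\infty$.
\item A class carried by a compact family of loops of length at most $t$ comes from $H_*(\Omega^t)$.
\end{itemize}

\subsection{Prior work}

Concatenation adds lengths, so
\begin{equation}\label{eq:sub}
\lambda_{j+k}\le\lambda_j+\lambda_k .
\end{equation}
Cheng's argument uses this to bound the gaps from above by $\lambda_1$. He also bounds $\lambda_2$ by twice the length of the longest meridian of a sweep-out \cite{Cheng}. We use both ideas.

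Inequalities opposite to \eqref{eq:sub} come from the cohomology product of M.~Goresky and N.~Hingston \cite{GH}; see also \cite{HR}. The works \cite{OpenAI,CDZ} show that a cycle which bounds in the loop space already bounds after a uniformly bounded increase in length. Proposition~\ref{prop:periodic} below gives statements of both kinds, with the gap $\gamma_k$ as the error. This gap plays the role of the spectral norm in symplectic topology, and the proposition is modelled on the theorem of A.~Kislev and E.~Shelukhin that the spectral norm controls barcodes \cite{KS}. We prove it with the sheaf kernels of S.~Guillermou, M.~Kashiwara and P.~Schapira \cite{GKS}, in the form given by F.~Petit and P.~Schapira \cite{PS}. The idea that a system with finitely many periodic orbits should nearly recur in the spectral norm comes from the work of V.~Ginzburg and B.~G\"urel on pseudo-rotations \cite{GG}.

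\subsection{Novel contributions}

\subsubsection*{Reversal keeps the odd gaps open}

On the unit round sphere, the gaps alternate between $2\pi$ for odd $k$ and $0$ for even $k$. A Borsuk--Ulam type argument shows that the odd gaps cannot close up for any metric.

\begin{theorem}\label{thm:odd}
For every Riemannian metric on $M$ and every odd $k$, we have $\gamma_k\geq\ell/n$.
\end{theorem}

\subsubsection*{Finiteness forces a wide even gap}

If there are finitely many primitive loops, then the lengths of loops lie in finitely many arithmetic progressions. Near an approximate common period, some even gap is very small but not zero. Along the multiples of that period, the gap must then grow linearly until it reaches $\ell$.

\begin{theorem}\label{thm:even}
Suppose that $\lambda_2<2\ell$ and that there are only finitely many primitive geodesic loops at $p$. Then $\sup\{\gamma_k : k\text{ even}\}\geq\ell$.
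\end{theorem}

By \eqref{eq:sub}, two consecutive gaps add up to at most $\lambda_2$. So finiteness is impossible when $\lambda_2<\ell+\ell/n$.

\subsection{Organizational structure}

Section~\ref{sec:even} proves Theorem~\ref{thm:even}, assuming Theorem~\ref{thm:odd} and two further statements. The first, Proposition~\ref{prop:periodic}, is proved in Section~\ref{sec:sheaves}. The second, Lemma~\ref{lem:strict}, is proved in Section~\ref{sec:reversal} together with Theorem~\ref{thm:odd}. Section~\ref{sec:final} estimates $\lambda_2$ and deduces Theorem~\ref{thm:main}.

\section{Infinitely many primitive loops or a wide even gap}\label{sec:even}

The next proposition says that when $\gamma_k$ is small, the filtration of $\Omega$ nearly starts afresh at the level $\lambda_k$.

\begin{proposition}\label{prop:periodic}
There is a constant $r>0$, depending only on $M$, with the following property. Let $k\geq2$. Then $\gamma_k\geq0$. If $\gamma_k<\ell$, then:
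\begin{enumerate}
\item[(i)] $\lambda_{j+k}\geq\lambda_j+\lambda_{k-1}$ for all $j\geq0$.
\item[(ii)] Let $a<\lambda_{k-1}$ be regular, let $\lambda_k<b<a+\ell$, and let $s$ be such that $a+s$ and $b+s$ are regular. If $0\le s<\ell$, then the maps
\[
H_*(\Omega^{a+s})\to H_*(\Omega^{b+s})\quad\text{and}\quad H_*(\Omega^{a+s})\to H_*(\Omega)
\]
have the same kernel. If $-r<s<0$, then the same holds in degree $kN-1$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:strict}
If there are only finitely many primitive loops at $p$, then $\gamma_k>0$ for all $k\geq1$.
\end{lemma}

We postpone both proofs and first describe the lengths of loops.

\begin{lemma}\label{lem:spectrum}
Suppose that there are only finitely many primitive loops at $p$. Then only finitely many geodesic loops at $p$ have length below any given bound. Moreover, there are numbers $L_1,\dots,L_m>0$ with pairwise irrational ratios, and closed discrete sets $O_1,\dots,O_m\subset\R$, such that
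\[
O_j+L_j=O_j,\qquad O_j\cap(-\ell,\ell)=\{0\},
\]
and every sufficiently long geodesic loop at $p$ has its length in $O_1\cup\dots\cup O_m$.
\end{lemma}

\begin{proof}
Each loop begins with a primitive loop, so the set $V$ of initial unit velocities of loops is finite. For $v\in V$ let $R_v=\{t\in\R:\exp_p(tv)=p\}$. Distinct elements of $R_v$ differ by at least $\ell$, which proves the first claim.

At every positive time in $R_v$, the velocity of the geodesic lies in the finite set $-V$. So if $R_v$ has infinitely many positive elements, then the geodesic is periodic. The non-periodic $v\in V$ therefore account for only finitely many loops. Sort the periodic $v\in V$ into classes with commensurable periods. For the $j^{\text{th}}$ class, let $L_j$ be a common period and let $O_j$ be the union of the sets $R_v$.
\end{proof}

\begin{lemma}\label{lem:kronecker}
There are distinct numbers $f_1,\dots,f_m$ with the following property. For every $\epsilon>0$ there exist $T>1/\epsilon$ and $T_j\in L_j\Z$ such that $|T_j-T-\epsilon f_j|\le\epsilon^2$ for all $j$.
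\end{lemma}

\begin{proof}
The closure of the line $\{(t,\dots,t):t\in\R\}$ in $\prod_j\R/L_j\Z$ is a subtorus, and every forward half of the line is dense in it. For $i\neq j$ the subtorus projects onto $\R/L_i\Z\times\R/L_j\Z$, because $L_i/L_j$ is irrational. So its Lie algebra contains a vector $(f_1,\dots,f_m)$ with distinct entries. Choose $T>1/\epsilon$ so that $(T,\dots,T)$ is sufficiently close to $-\epsilon(f_1,\dots,f_m)$ in the torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Suppose instead that for some $\eta>0$,
\begin{equation}\label{eq:assume}
\gamma_k\le\ell-\eta\quad\text{for all even }k\geq 2.
\end{equation}
Use the notation of Lemmas~\ref{lem:spectrum} and~\ref{lem:kronecker}. Note that $m\geq1$, since $\lambda_k\to\infty$. Put $C=1+\max_j|f_j|$ and take $\epsilon$ small, so that $|T_j-T|\le C\epsilon$.

\emph{Step 1: a small even gap.} The only possible lengths of loops in the interval $(T-\ell+C\epsilon,\,T+\ell-C\epsilon)$ are $T_1,\dots,T_m$. Let $k=k(\epsilon)$ be the largest index with $\lambda_k<T+\ell-C\epsilon$. By \eqref{eq:sub} and $\lambda_2<2\ell$,
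\[
\lambda_k\geq\lambda_{k-1}\geq\lambda_{k+1}-\lambda_2\geq T+\ell-C\epsilon-\lambda_2>T-\ell+C\epsilon .
\]
So both $\lambda_{k-1}$ and $\lambda_k$ are among the $T_j$. Hence $\gamma_k\le2C\epsilon<\ell/n$, and $k$ is even by Theorem~\ref{thm:odd}.

\emph{Step 2: a scaling limit.} Define functions $\phi_\pm^\epsilon$ on $[0,\infty)$ by $\phi^\epsilon_\pm(0)=0$, by
\[
\phi^\epsilon_-(i\epsilon)=\lambda_{ik-1}-iT,\qquad \phi^\epsilon_+(i\epsilon)=\lambda_{ik}-iT\qquad(i=1,2,\dots),
\]
and by linear interpolation. By \eqref{eq:assume}, Proposition~\ref{prop:periodic}(i) applies to every positive multiple of $k$. Together with \eqref{eq:sub}, it gives
\begin{equation}\label{eq:increments}
\phi^\epsilon_-(\theta')\le\phi^\epsilon_\pm(\theta+\theta')-\phi^\epsilon_\pm(\theta)\le\phi^\epsilon_+(\theta')
\end{equation}
whenever $\theta$ and $\theta'$ are non-negative multiples of $\epsilon$. Taking $\theta'=\epsilon$ shows that the functions are $C$-Lipschitz. Along some sequence $\epsilon\to0$ they converge locally uniformly to functions $\phi_\pm$. The limits satisfy \eqref{eq:increments} for all $\theta,\theta'\geq0$, and $\phi_+-\phi_-\le\ell-\eta$.

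Each of $\lambda_{ik-1}$ and $\lambda_{ik}$ lies in some $O_j$. Since $iT_j\in L_j\Z$, we have $O_j-iT=O_j+i(T_j-T)$. Also $i(T_j-T)\to\theta f_j$ when $i\epsilon\to\theta$. So the graphs of $\phi_\pm$ lie in the locally finite union of the lines
\begin{equation}\label{eq:lines}
\theta\mapsto o+f_j\theta,\qquad o\in O_j,\quad 1\le j\le m .
\end{equation}
Thus $\phi_\pm$ are piecewise linear, and they can pass from one of these lines to another only where the two lines cross. For small $\theta$ we have $\phi_\pm(\theta)=f_\pm\theta$, where $f_\pm\in\{f_1,\dots,f_m\}$.

\emph{Step 3: $f_-<f_+$.} Fix $\theta>0$ in this initial range with $2C\theta<\ell$, and let $i=\lfloor\theta/\epsilon\rfloor$. The numbers $\lambda_{ik-1}$, $\lambda_{ik}$ and $iT_j$ are all within $C\theta$ of $iT$. Hence $\lambda_{ik-1}=iT_j$ and $\lambda_{ik}=iT_{j'}$ for some $j$ and $j'$. By Lemma~\ref{lem:strict}, $j\neq j'$ and $T_{j'}>T_j$. Letting $\epsilon\to0$ gives
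\[
\phi_+(\theta)-\phi_-(\theta)\geq\theta\min_{j\neq j'}|f_j-f_{j'}|>0 .
\]

\emph{Step 4: the gap grows to $\ell$.} By \eqref{eq:increments}, every slope of $\phi_\pm$ lies in $[f_-,f_+]$. So only the lines \eqref{eq:lines} with $f_j\in[f_-,f_+]$ can be used. Put $\theta_*=\ell/(f_+-f_-)$. Suppose that such a line meets the line $f_\pm\theta$ at some $\theta\in(0,\theta_*)$. Then $|o|=\theta|f_\pm-f_j|<\ell$. Hence $o=0$, and the two lines coincide.

Therefore $\phi_\pm(\theta)=f_\pm\theta$ on all of $[0,\theta_*]$. This gives $\phi_+(\theta_*)-\phi_-(\theta_*)=\ell$, which contradicts $\phi_+-\phi_-\le\ell-\eta$.
\end{proof}

\section{Using sheaves to prove Proposition~\ref{prop:periodic}}\label{sec:sheaves}

We let the endpoint of a path vary over $M$ and record the cohomology of the resulting path spaces in a complex of sheaves. The advantage is that raising the length bound becomes an invertible operation.

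We work in the derived category of sheaves of $\kk$-vector spaces. We write $E_p$ for the stalk of $E$, $H^*_p(E)$ for its cohomology with supports in $\{p\}$, and $\kk_p$ for the skyscraper sheaf at $p$. A complex is called \emph{locally constant} if its cohomology sheaves are. If $E$ is locally constant near $p$, then there is a natural isomorphism
\begin{equation}\label{eq:local}
H_p^{j+n}(E)\simeq H^j(E_p).
\end{equation}

\subsection{The propagation functors}

We use the following result.

\begin{theorem}[\cite{GKS,PS}]\label{thm:kernels}
On a closed Riemannian $n$-manifold $M$ there are bounded complexes $K_t$ on $M\times M$ for $t\in\R$, morphisms $\rho:K_t\to K_s$ for $t\geq s$, and isomorphisms $K_s\circ K_t\simeq K_{s+t}$ for the composition of kernels. These are compatible with one another, in the sense that they form a monoidal presheaf on $(\R,+)$. There is $r>0$ such that:
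\begin{itemize}
\item for $0\le t<r$, $K_t$ is the constant sheaf on $\{\dist\le t\}$, and $\rho$ is restriction;
\item for $0<t<r$, $K_{-t}$ is the constant sheaf on $\{\dist<t\}$, extended by zero and shifted by $[n]$.
\end{itemize}
The monoidal presheaf $(K_t)_{t\geq0}$ is determined by its restriction to small $t$.
\end{theorem}

The functors $\Phi_t=K_t\circ(\cdot)$ are thus equivalences of the bounded derived category of $M$. They satisfy $\Phi_s\Phi_t\simeq\Phi_{s+t}$, compatibly with the natural transformations $\rho$. Put $F_t=\Phi_t\kk_p$.

For $t\geq0$, consider the direct image of the constant sheaf under the map that sends a $t$-Lipschitz path to its two endpoints. Cutting a path in two and applying proper base change shows that these direct images form a monoidal presheaf. (Concatenation commutes with the inclusions of path spaces up to reparametrization, which is a homotopy with fixed endpoints.) For small $t$ the fibres are empty or contractible. By uniqueness, these direct images are the $K_t$.

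Consequently $F_t=R\pi_*\kk_{P^t}$ for $t\geq 0$, where $P^t$ is the space of $t$-Lipschitz paths from $p$ and $\pi$ is the endpoint map. In particular
\begin{equation}\label{eq:stalks}
H^*((F_t)_p)=H^*(\Omega^t)\quad(t\geq0),\qquad (F_t)_p=\kk[n]\quad(-r<t<0).
\end{equation}
Here $H^*(\Omega^t)$ is sheaf cohomology, which agrees with singular cohomology for regular $t$ and for $t<\ell$. If $t$ is regular, then the endpoint map of the broken geodesic model is a fibre bundle near $p$, by Ehresmann's theorem. So $F_t$ is locally constant near $p$.

\begin{lemma}\label{lem:constant}
Let $E$ be a bounded locally constant complex and let $t\geq s$. Then $\rho:\Phi_tE\to\Phi_sE$ is an isomorphism. For every bounded $F$, the map $\rho$ induces a bijection $\Hom(E,\Phi_tF)\to\Hom(E,\Phi_sF)$.
\end{lemma}

\begin{proof}
Since $M$ is simply connected, $E$ is an iterated extension of shifted constant sheaves. For these, and for $s=0\le t<r$, the first claim holds because small balls are contractible. The general case follows by composition. For the second claim we may assume that $s=0$. Naturality of $\rho$ shows that the map is inverse to the bijection $f\mapsto\Phi_t(f)\circ\rho_E^{-1}$.
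\end{proof}

\subsection{Removing the first $k$ classes}

Let $P$ be the space of all continuous paths from $p$, and put $F_\infty=R\pi_*\kk_P$. This complex is locally constant, with stalk cohomology $H^*(\Omega)$. Fix $k\geq2$ and truncate it to obtain a triangle
\[
E\to F_\infty\to G_\infty\xrightarrow{+1}.
\]
Here $E$ has the cohomology sheaf $\kk_M$ in each of the degrees $0,N,\dots,(k-1)N$, and $G_\infty$ lies in degrees $\geq kN$.

Let $G_0$ be a cone of $E\to F_\infty\to F_0$, and put $G_t=\Phi_tG_0$. By Lemma~\ref{lem:constant} we have triangles
\begin{equation}\label{eq:triangle}
E\to F_t\to G_t\xrightarrow{+1}
\end{equation}
that are compatible with $\rho$. By the same lemma, for $t\geq0$ the first arrow is the composite $E\to F_\infty\to F_t$.

\begin{lemma}\label{lem:omega}
We have $H^j(M;G_t)=0$ for $j<kN$, and $H^{kN}(M;G_t)$ has a single non-zero element $\omega$, which is preserved by $\rho$. For $t\geq0$, the germ of $\omega$ in $H^{kN}((G_t)_p)=H^{kN}(\Omega^t)$ is the restriction of the generator of $H^{kN}(\Omega)$. If $a<\lambda_{k-1}$ is regular, then $\omega$ lies in the image of $H^{kN}_p(G_a)$.
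\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constant}, $\rho$ is an isomorphism on $H^*(M;G_t)$, so we may assume that $t\geq0$. Complete the identity of $E$ and the map $F_\infty\to F_t$ to a morphism of triangles. Since $P$ and $P^t$ are contractible, the resulting map $G_\infty\to G_t$ is an isomorphism on $H^*(M;\cdot)$. The lowest cohomology sheaf of $G_\infty$ is $\kk_M$ in degree $kN$. This proves the first two claims.

For the last claim, the connecting map $H^{kN}(M;G_a)\to H^{kN+1}(M;E)$ is an isomorphism, again because $P^a$ is contractible. As $kN+1=n+(k-1)N$, its target is $H^n(M;\kk)$, which comes from the top cohomology sheaf of $E$. So $H_p^{kN+1}(E)\to H^{kN+1}(M;E)$ is also an isomorphism. Now consider the exact sequence
\[
H^{kN}_p(G_a)\to H_p^{kN+1}(E)\to H_p^{kN+1}(F_a).
\]
By \eqref{eq:local}, the second arrow is the restriction $H^{(k-1)N}(\Omega)\to H^{(k-1)N}(\Omega^a)$. This vanishes because $a<\lambda_{k-1}$. So the first arrow is onto, and the claim follows.
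\end{proof}

\begin{lemma}\label{lem:factor}
Let $a<\lambda_{k-1}$ be regular, and let $b>\lambda_k$ satisfy $0\le b-a<\ell$. Then $\rho:G_b\to G_a$ factors as
\[
G_b\xrightarrow{\ \sigma\ }\kk_p[-kN]\xrightarrow{\ \alpha\ }G_a ,
\]
where $\sigma(\omega)\neq0$.
\end{lemma}

\begin{proof}
A morphism $\sigma$ is the same as a linear form on $H^{kN}((G_b)_p)$. The germ of $\omega$ is non-zero because $b>\lambda_k$, so we can choose $\sigma$ with $\sigma(\omega)\neq0$. A morphism $\alpha$ is the same as an element of $H_p^{kN}(G_a)$, and we choose one that maps to $\omega$. Then $\alpha\sigma$ and $\rho$ both send $\omega$ to $\omega$, so both are non-zero. It remains to show that $\dim\Hom(G_b,G_a)\le1$.

Put $g=b-a$. Applying $\Phi_{-a}$ identifies this space with $\Hom(G_g,G_0)$. The complex $E[1]$ is an iterated extension of the complexes $\kk_M[1-jN]$ with $0\le j<k$. By Lemma~\ref{lem:omega},
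\[
\Hom(\kk_M[1-jN],G_0)=H^{jN-1}(M;G_0)=0 .
\]
So $\Hom(E[1],G_0)=0$, and by \eqref{eq:triangle} the space $\Hom(G_g,G_0)$ embeds in $\Hom(F_g,G_0)$. Next, Lemma~\ref{lem:constant} and \eqref{eq:local} give
\[
\Hom(F_g,E[1])\simeq\Hom(F_0,E[1])=H^1_p(E)=H^{1-n}(E_p)=0 .
\]
So $\Hom(F_g,G_0)$ is a quotient of $\Hom(F_g,\kk_p)$, which is the dual of $H^0(\Omega^g)$. This is one-dimensional because $g<\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Let $a<\lambda_{k-1}$ be regular. By Lemma~\ref{lem:omega}, the class $\omega\in H^{kN}(M;G_a)$ vanishes away from $p$. Since $G_a$ is locally constant near $p$, its germ at $p$ vanishes too. Hence $a\le\lambda_k$. Letting $a\to\lambda_{k-1}$ gives $\gamma_k\geq0$.

Now assume that $\gamma_k<\ell$, and choose $a$ and $b$ as in (ii). Apply $\Phi_s$ to Lemma~\ref{lem:factor} and take stalks at $p$. This factors $\rho$ as
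\begin{equation}\label{eq:factor}
H^i((G_{b+s})_p)\xrightarrow{\ \sigma_s\ }H^{i-kN}((F_s)_p)\longrightarrow H^i((G_{a+s})_p),
\end{equation}
compatibly with changes of $s$. If a class in $H^i(\Omega^{a+s})$ maps to zero in $H^i((G_{a+s})_p)$, then by \eqref{eq:triangle} it comes from $H^i(E_p)$. So it extends to $\Omega$, and it is zero if $i\geq kN$.

(i) Let $\xi$ generate $H^{(j+k)N}(\Omega)$. The classes $\sigma_s(\xi)\in H^{jN}(\Omega^s)$ for $s\geq0$ are compatible under restriction, so they come from one class in $H^{jN}(\Omega)$. Hence they vanish for $0\le s<\lambda_j$. By \eqref{eq:factor}, $\xi$ then restricts to zero on $\Omega^{a+s}$, so $\lambda_{j+k}\geq a+s$. Let $a\to\lambda_{k-1}$ and $s\to\lambda_j$. This proves (i) for $j\geq1$, and the case $j=0$ says that $\gamma_k\geq0$.

(ii) By duality, it suffices to show that for each $\xi\in H^i(\Omega^{b+s})$, the restriction of $\xi$ to $\Omega^{a+s}$ extends to $\Omega$. This holds whenever $\sigma_s(\xi)=0$.

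Suppose that $0\le s<\ell$. Then the middle group in \eqref{eq:factor} is zero unless $i=kN$, when it is $\kk$. In that degree $\sigma_s$ is non-zero on the germ of $\omega$, because $\sigma(\omega)\neq0$. That germ extends to $\Omega$ by Lemma~\ref{lem:omega}. After subtracting it from $\xi$ if necessary, we have $\sigma_s(\xi)=0$.

Suppose that $-r<s<0$ and $i=kN-1$. Then the middle group is zero by \eqref{eq:stalks}, because $n\geq2$.
\end{proof}

\section{Reversal and the gaps}\label{sec:reversal}

No non-constant geodesic loop equals its own reversal, since its velocity would vanish at the midpoint. So geodesic loops come in pairs. This already shows that no gap can vanish when the loops are isolated.

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
We know that $\gamma_1\geq\ell$. Suppose that $k\geq2$ and $\lambda_{k-1}=\lambda_k=T$. By Lemma~\ref{lem:spectrum}, we can choose $0<\eta<\min(r,\ell/2)$ so that $T$ is the only non-regular value in $[T-2\eta,T+2\eta]$.

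Apply Proposition~\ref{prop:periodic}(ii) with $a=T-\eta/4$, $b=T+\eta/4$ and $s=\pm\eta$. For either sign, $\Omega^{a+s}\to\Omega^{b+s}$ is a homotopy equivalence. Hence the maps
\[
H_{kN}(\Omega^{T+\eta})\to H_{kN}(\Omega)\quad\text{and}\quad H_{kN-1}(\Omega^{T-\eta})\to H_{kN-1}(\Omega)
\]
are injective. The class $u^k$ comes from $\Omega^{T+\eta}$ but not from $\Omega^{T-\eta}$. The exact sequence of the pair now shows that $H_{kN}(\Omega^{T+\eta},\Omega^{T-\eta})$ is one-dimensional.

On the other hand, this group is the direct sum of the local homology groups of the finitely many geodesic loops of length $T$ \cite{GM}. Reversal pairs off these loops and identifies their local homology groups. So the dimension is even, a contradiction.
\end{proof}

For Theorem~\ref{thm:odd} we need a way to build $u^{k+1}$ from $u^k$ using only reversal and fillings. Let $k$ be odd. Consider a space or a pair of spaces with an involution $\tau$. Assume that its homology is one-dimensional in degrees $kN$ and $(k+1)N$, and zero in between.

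Starting from a cycle $c_0$ of degree $kN$, we can successively choose chains $c_1,\dots,c_N$ with
\begin{equation}\label{eq:zigzag}
\partial c_{i+1}=(1+\tau)c_i\qquad(0\le i<N).
\end{equation}
Indeed, each $(1+\tau)c_i$ is a cycle because $(1+\tau)^2=0$. It bounds for $i=0$ because $\tau$ acts trivially on $\kk$, and for $0<i<N$ because the homology group vanishes.

\begin{lemma}\label{lem:zigzag}
Let $k$ be odd. If $c_0,\dots,c_N$ are chains in $\Omega$ that satisfy \eqref{eq:zigzag}, and $c_0$ is a cycle representing $u^k$, then $(1+\tau)c_N$ represents $u^{k+1}$.
\end{lemma}

\begin{proof}
We first check, in the general setting above, that the class of $(1+\tau)c_N$ depends only on the class of $c_0$. By linearity we may assume that $c_0$ is a boundary. Put $b_0=0$. By induction on $i$, the chain $c_i+(1+\tau)b_i$ is a cycle, and for $i<N$ it equals $\partial b_{i+1}$ for some $b_{i+1}$. For the cycle $z=c_N+(1+\tau)b_N$ we get $(1+\tau)c_N=(1+\tau)z$, which is a boundary.

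We thus obtain a map $D:H_{kN}\to H_{(k+1)N}$ that is natural under equivariant maps. For $\Omega$ it depends only on the topology of $M$, so we may compute it on the unit round sphere.

There the geodesic loops of length $2\pi j$, for $j\geq1$, form a Morse--Bott critical manifold $S^N$ of index $(2j-1)N$, on which $\tau$ acts antipodally. It contributes one class in degree $(2j-1)N$ and one in degree $2jN$. Comparison with $\kk[u]$ shows that no cancellation occurs. Write $k=2j-1$, and let $X\supset A$ be the sublevel sets just above and just below the level $2\pi j$. Then the maps $\Omega\leftarrow X\to(X,A)$ are isomorphisms on homology in the degrees from $kN$ to $(k+1)N$.

By equivariant Morse--Bott theory, we may replace $(X,A)$ by the disk and sphere bundles of an equivariant vector bundle of rank $kN$ over $S^N$. The decomposition of $S^N$ into hemispheres gives this pair two cells $e_i$ and $\tau e_i$ in each dimension $kN+i$, for $0\le i\le N$. They satisfy $\partial e_{i+1}=(1+\tau)e_i$. The cycles $e_0$ and $(1+\tau)e_N$ generate the two homology groups. Hence $D\neq0$.
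\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The case $k=1$ holds because $\lambda_1\geq\ell$. Suppose that $k\geq3$ is odd and $n\gamma_k<\ell$. Choose $a<\lambda_{k-1}$ and $b>\lambda_k$ so that $g=b-a$ satisfies $ng<\ell$. We may also arrange that $a$ and the numbers
\[
t_i=a+(i+1)g\qquad(0\le i\le N)
\]
are regular. Since $t_0=b$, there is a cycle $c_0$ in $\Omega^{t_0}$ that represents $u^k$.

Suppose that $i<N$ and that $c_i$ has been chosen in $\Omega^{t_i}$. The cycle $(1+\tau)c_i$ lies in $\Omega^{t_i}$ and bounds in $\Omega$. By Proposition~\ref{prop:periodic}(ii) with $s=(i+1)g$, it bounds a chain $c_{i+1}$ in $\Omega^{t_{i+1}}$.

By Lemma~\ref{lem:zigzag}, $u^{k+1}$ is therefore represented in $\Omega^{t_N}$. So
\[
\lambda_{k+1}\le a+ng<\lambda_{k-1}+\ell\le\lambda_{k-1}+\lambda_1 .
\]
This contradicts Proposition~\ref{prop:periodic}(i) with $j=1$.
\end{proof}

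\section{Sweep-outs and the proof of Theorem~\ref{thm:main}}\label{sec:final}

Theorems~\ref{thm:odd} and~\ref{thm:even} combine into the following criterion.

\begin{proposition}\label{prop:criterion}
If $M$ is homeomorphic to $S^n$ and $\lambda_2<\frac{n+1}{n}\ell$, then there are infinitely many primitive geodesic loops at $p$.
\end{proposition}

\begin{proof}
For even $k$, \eqref{eq:sub} and Theorem~\ref{thm:odd} give
\[
\gamma_k=(\lambda_{k+1}-\lambda_{k-1})-\gamma_{k+1}\le\lambda_2-\ell/n<\ell .
\]
The bound $\lambda_2-\ell/n$ does not depend on $k$, and $\lambda_2<2\ell$. So Theorem~\ref{thm:even} shows that the number of primitive loops cannot be finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b) Let $\{\mu_v\}_{v\in S^N}$ be the meridians of the sweep-out, and fix $v_0\in S^N$. Because the degree is odd, each of the families $\mu_v*\overline{\mu_{v_0}}$ and $\mu_{v_0}*\overline{\mu_w}$ represents $u$. Their product is homotopic to the family $\mu_v*\overline{\mu_w}$ over $S^N\times S^N$, which therefore represents $u^2$. So $\lambda_2\le2L$, and Proposition~\ref{prop:criterion} applies.

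(a) Suppose that the loops at $p$ have only finitely many initial directions. Then the same is true at a lift of $p$ to the universal cover, which is compact. Since a primitive loop is determined by its initial direction, we may assume that $M$ is simply connected.

We have $\delta>4/9$. By the sphere theorem and Klingenberg's estimate \cite{CE}, $M$ is homeomorphic to $S^n$ and has injectivity radius at least $\pi$. In particular $\ell\geq2\pi$.

For a unit vector $v\in T_pM$, let $\beta_v$ be the minimizing geodesic from $p$ to $x_v=\exp_p(\pi v)$. By Toponogov's theorem, every triangle of minimizing geodesics has perimeter at most $2\pi/\sqrt\delta$. Hence
\[
\dist(x_v,x_w)\le2\pi/\sqrt\delta-2\pi<\pi .
\]
So the minimizing geodesic $\nu_{vw}$ from $x_v$ to $x_w$ is unique, depends continuously on $(v,w)$, and avoids $p$.

The paths $\mu_v=\beta_v*\nu_{vv_0}$ are the meridians of a map $S^n\to M$. Only the pole is sent to $p$, and the map is a local homeomorphism there, so the degree is $\pm1$. As in (b), the family $\mu_v*\overline{\mu_w}$ represents $u^2$. Since $M\setminus\{p\}$ is contractible, the families $\nu_{vv_0}*\overline{\nu_{wv_0}}$ and $\nu_{vw}$ are homotopic with fixed endpoints. Therefore $u^2$ is also represented by the triangles $\beta_v*\nu_{vw}*\overline{\beta_w}$. This gives
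\[
\lambda_2\le\frac{2\pi}{\sqrt\delta}<\frac{n+1}{n}\,2\pi\le\frac{n+1}{n}\,\ell ,
\]
and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\end{document}
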